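\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mast}{\mathrm{mast}}

\title{A short proof of the lower bound for\\ maximum agreement subtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Martin and Thatte proved that two binary phylogenetic trees on the same $n$ leaves agree on $\Omega(\sqrt{\log n})$ leaves, and Markin later obtained the optimal order $\Omega(\log n)$. We give a short proof, without case analysis, that they agree on at least $\frac{1}{24}\log_2 n$ leaves. This implies both results. After rooting the trees, we show by counting pairs of leaves that the size of a rooted maximum agreement subtree can be halved at the cost of dividing the number of leaves by $4h^2$, where $h$ bounds the heights. We then bound $h$ using the Erd\H{o}s--Szekeres theorem. That bound improves with every halving, so the total cost is only exponential in the size of an unrooted maximum agreement subtree.
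\end{abstract}

\section{Preliminaries}

Throughout, trees are binary and logarithms are to base~$2$. The problem concerns unrooted trees, but the proof takes place in rooted ones.

\subsection{Unrooted phylogenetic trees}

A \emph{phylogenetic tree} on a finite set $X$ is a tree with leaf-set $X$ whose other vertices have degree~$3$. We write $T_1\cong T_2$ if some graph isomorphism from $T_1$ to $T_2$ fixes every leaf. For nonempty $Y\subseteq X$, the \emph{restriction} $T|Y$ is obtained from the smallest subtree of $T$ containing $Y$ by suppressing its vertices of degree~$2$. Two trees $T_1,T_2$ on $X$ \emph{agree} on $Y$ if $T_1|Y\cong T_2|Y$, and this restriction is then an \emph{agreement subtree}. Let $\mast\{T_1,T_2\}$ be the largest size of such a set $Y$, and let $\mast(n)$ be the minimum of $\mast\{T_1,T_2\}$ over all pairs of trees on the same $n$ leaves.

Kubicka, Kubicki and McMorris~\cite{kkm} showed that $\mast(n)$ is $O(\log n)$ and $\Omega(\sqrt{\log\log n})$. Steel and Sz\'ekely~\cite{ss} raised the lower bound to $\Omega(\log\log n)$. Martin and Thatte~\cite[Theorem~14]{mt} then proved that, for $n>2$,
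\begin{equation}\label{eq:mt}
  \mast(n)\ \ge\ \frac{\alpha}{2}\sqrt{\log n}+\alpha\log\frac23,
  \qquad\text{where}\quad
  \alpha=\frac{1+\log(1-\delta)}{1-\log\delta}
\end{equation}
and $\delta\in(0,1/2)$ is arbitrary. They treat balanced trees and caterpillars separately, and show that every tree contains a large subtree of one of these two kinds.

Markin~\cite{markin} closed the gap by proving $\mast(n)=\Theta(\log n)$. He first obtains $\Omega(\log n/\log\log n)$ from an iterative construction, analysed in three lemmas according to the sizes and positions of certain subtrees. A second, finer construction uses this result and the caterpillar case of~\cite{mt} to reach $\Omega(\log n)$.

Our aim is a simpler proof. In Theorem~\ref{thm:main} we show that $\mast(n)\ge\frac1{24}\log n$ for every $n$, and in Corollary~\ref{cor:mt} we deduce~\eqref{eq:mt}. The only result we quote is the Erd\H{o}s--Szekeres theorem~\cite{es}: \emph{a sequence of $m$ distinct numbers has a monotone subsequence of length at least $\sqrt m$.}

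Several ideas come from the papers above. Applying that theorem to the leaf order of a plane drawing is due to Steel and Sz\'ekely. Treating shallow and deep trees by different arguments follows Martin and Thatte, and playing rooted agreement against unrooted agreement follows Markin. The simplification comes from the count in Lemma~\ref{lem:halve} and from the two-parameter form of Lemma~\ref{lem:height}, which together allow a single induction.

\subsection{Rooted phylogenetic trees}

In a \emph{rooted} phylogenetic tree, each vertex other than a leaf has two children. The \emph{height} is the largest number of edges on a path from the root to a leaf. Restriction and agreement are defined as before, except that $T|Y$ is rooted at the most recent common ancestor of $Y$, which is not suppressed, and isomorphisms must preserve the root. To \emph{unroot} a tree is to forget its root, suppressing that vertex if it has degree~$2$. Unrooting commutes with restriction.

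Given rooted trees $T_1,T_2$ on $X$ and a nonempty set $Y\subseteq X$, put
\begin{align*}
  r(Y)&\coloneqq\max\{|A| : A\subseteq Y,\ \text{$T_1$ and $T_2$ agree on $A$ as rooted trees}\},\\
  u(Y)&\coloneqq\max\{|A| : A\subseteq Y,\ \text{$T_1$ and $T_2$ agree on $A$ after unrooting}\}.
\end{align*}
Clearly $1\le r(Y)\le u(Y)\le u(X)$.

The \emph{caterpillar} $\langle z_1,\dots,z_t\rangle$ is a single leaf if $t=1$. Otherwise, the two subtrees below its root are the leaf $z_1$ and $\langle z_2,\dots,z_t\rangle$. Caterpillars arise from paths: go down from the root of a tree to a leaf $z$, and pick one leaf from each of some of the subtrees hanging off this path. If the picked leaves are $z_1,\dots,z_t$, from the top down, then the restriction to these leaves and $z$ is $\langle z_1,\dots,z_t,z\rangle$. Note also that $\langle z_1,\dots,z_t\rangle$ and $\langle z_t,\dots,z_1\rangle$ become isomorphic when unrooted.

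The following way of joining agreement subtrees is standard; see \cite{sw} and \cite[Proposition~2]{mt}.

\begin{prop}\label{prop:join}
  Let $A,B\subseteq X$ be nonempty. If each of $T_1$ and $T_2$ has a vertex with $A$ below one child and $B$ below the other, then $r(A)+r(B)\le r(X)$.
\end{prop}

\begin{proof}
  Suppose the rooted trees agree on nonempty sets $A'\subseteq A$ and $B'\subseteq B$. The two subtrees below the root of $T_i|(A'\cup B')$ are $T_i|A'$ and $T_i|B'$, so the rooted trees agree on $A'\cup B'$.
\end{proof}

\section{When both trees are shallow}

If the heights are small, we can halve $r$ and still keep many leaves. For balanced trees, Martin and Thatte~\cite[Lemma~15]{mt} exploit Proposition~\ref{prop:join} through a five-case recursion from the roots. We instead apply it to all pairs of leaves at once.

\begin{lem}\label{lem:halve}
  Let $T_1,T_2$ be rooted trees of height at most $h$ on a set $X$ of $n\ge2$ leaves. Then some nonempty set $Y\subsetneq X$ satisfies
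  \[
    r(Y)\le r(X)/2 \qquad\text{and}\qquad n\le 4h^2|Y|.
  \]
\end{lem}

\begin{proof}
  For distinct leaves $x,y$, consider the subtrees hanging off the path from the root to $x$ in $T_i$, and let $B_i(x,y)$ be the leaf-set of the one containing $y$. Put
  \[
    C(x,y)\coloneqq B_1(x,y)\cap B_2(x,y).
  \]
  In each tree, $C(x,y)$ and $C(y,x)$ lie below different children of the most recent common ancestor of $x$ and $y$. By Proposition~\ref{prop:join},
  \[
    r(C(x,y))+r(C(y,x))\le r(X).
  \]
  Thus $r(C(x,y))\le r(X)/2$ for at least half of the ordered pairs $(x,y)$. Fix an $x$ for which this holds for at least $(n-1)/2\ge n/4$ leaves $y$. As $y$ varies, each $B_i(x,y)$ takes at most $h$ values, so $C(x,y)$ takes at most $h^2$. Hence at least $n/(4h^2)$ of these leaves $y$ give the same set $Y=C(x,y)$. This set contains all of them, and does not contain~$x$.
\end{proof}

\section{When one of the trees is deep}

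A long path in either tree forces a large agreement subtree. The next lemma refines the caterpillar argument of \cite{ss} and \cite[Proposition~13]{mt} by recording whether the agreement respects the roots. Its last step is the familiar random-walk proof of Kraft's inequality, run with a biased coin.

\begin{lem}\label{lem:height}
  Let $T_1,T_2$ be rooted trees on $X$, and let $s,k$ be real numbers with $r(X)\le s\le k$ and $u(X)\le k$. Then both trees have height at most $\frac14(4k/s)^{2s}$.
\end{lem}

\begin{proof}
  By symmetry it suffices to bound the height $h$ of $T_1$. A longest path down from the root gives a restriction of $T_1$ that is a caterpillar with $h+1$ leaves. Name these leaves so that it is $\langle 1,2,\dots,h+1\rangle$. Draw $T_2$ in the plane with the root at the top. By the Erd\H{o}s--Szekeres theorem, some $Z\subseteq\{1,\dots,h+1\}$ with $|Z|^2\ge h+1$ appears in monotone order from left to right. After reflecting the drawing if necessary, this order is increasing.

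  Suppose the path from the root of $T_2|Z$ to a leaf $z$ makes $a$ right turns and $b$ left turns. At each right turn, pick a leaf from the subtree on the left. These leaves, read from the top down and followed by $z$, form an increasing sequence. They therefore induce the same caterpillar in $T_2$ as in $T_1$, so $a+1\le s$. In the same way the left turns give a decreasing sequence, whose caterpillars in $T_1$ and $T_2$ are reverses of each other. These agree after unrooting, so $b+1\le k$.

  Now walk down $T_2|Z$ from the root at random, turning right with probability $p\coloneqq s/(2k)$ and left with probability $1-p$. Since $0<p\le 1/2$, convexity gives $4^{-p}\le 1-p$. The walk ends at $z$ with probability
  \[
    p^a(1-p)^b\ \ge\ p^{s-1}4^{-pk}\ =\ \frac1p\Bigl(\frac{s}{4k}\Bigr)^{s}\ \ge\ 2\Bigl(\frac{s}{4k}\Bigr)^{s}.
  \]
  These probabilities sum to $1$ over $z\in Z$. Hence $|Z|\le\frac12(4k/s)^s$, and the lemma follows from $h\le|Z|^2$.
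\end{proof}

\section{General binary trees}

We apply the two lemmas alternately. Each halving of $r$ strengthens the bound on the height, which makes the next halving cheaper.

\subsection{The rooted case}

\begin{prop}\label{prop:tradeoff}
  Let $T_1,T_2$ be rooted trees on a set $X$ of $n$ leaves, and let $s,k$ be real numbers with $r(X)\le s\le k$ and $u(X)\le k$. Then
  \[
    n\le(8k/s)^{8s}.
  \]
\end{prop}

\begin{proof}
  We use induction on $n$, the case $n=1$ being trivial. For $n\ge2$, let $h$ be the larger of the two heights and take $Y$ from Lemma~\ref{lem:halve}. The induction hypothesis applies to $T_1|Y$ and $T_2|Y$ with parameters $s/2$ and $k$. Together with Lemma~\ref{lem:height}, it gives
  \[
    n\ \le\ 4h^2\,|Y|\ \le\ \Bigl(\frac{4k}{s}\Bigr)^{4s}\Bigl(\frac{16k}{s}\Bigr)^{4s}\ =\ \Bigl(\frac{8k}{s}\Bigr)^{8s}.\qedhere
  \]
\end{proof}

\subsection{The unrooted case}

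\begin{thm}\label{thm:main}
  Any two unrooted binary phylogenetic trees on the same $n$ leaves have an agreement subtree with at least $\frac1{24}\log n$ leaves.
\end{thm}

\begin{proof}
  We may assume $n\ge2$. Root each tree at a new vertex subdividing an arbitrary edge. Proposition~\ref{prop:tradeoff} with $s=k=u(X)=\mast\{T_1,T_2\}$ gives $n\le 8^{8k}=2^{24k}$.
\end{proof}

The theorem of Martin and Thatte follows, with its stated constants and for every $n>2$.

\begin{cor}\label{cor:mt}
  For $n>2$ we have $\mast(n)\ge\sqrt{(\log n)/8}$. In particular, \eqref{eq:mt} holds.
\end{cor}

\begin{proof}
  Two unrooted trees agree on any three leaves, so $\mast(n)\ge3$. Multiplying this by the bound of Theorem~\ref{thm:main} gives $\mast(n)^2\ge(\log n)/8$. For $\delta\in(0,1/2)$ we have $0<\alpha<1/2$, so the right-hand side of~\eqref{eq:mt} is less than $\frac14\sqrt{\log n}$.
\end{proof}

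\begin{rem}
  If only the order $\sqrt{\log n}$ is wanted, the parameter $s$ and the random walk can be dropped. With $k=u(X)$, the first two paragraphs of the proof of Lemma~\ref{lem:height} show that $T_2|Z$ has height at most $2k$, so $|Z|\le4^k$ and $h\le16^k$. At most $\log k$ applications of Lemma~\ref{lem:halve} reduce $X$ to a single leaf. Hence $\log n\le(8k+2)\log k$, which already gives $\mast(n)=\Omega(\log n/\log\log n)$.
\end{rem}

\end{document}
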